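\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\er}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathsf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\List}{List}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf\boldmath #1}}

\title{The $(p,d+1)$-theorem for $d$-collapsible complexes\\ has exponent $\Theta(d^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Kleitman proved that if, in a finite family of convex sets in $\er^d$,
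every $p$ sets include $d+1$ with a common point, then $p^{O(d^2)}$ points
pierce the family. The quadratic exponent is a product of two linear ones,
coming from the fractional Helly theorem and from weak $\varepsilon$-nets.

We show that for $d$-collapsible complexes, Wegner's combinatorial model of
intersection patterns in $\er^d$, the two losses do multiply. For $d\geq 900$
and large $p$ we construct a $d$-collapsible complex with the
$(p,d+1)$-property whose vertices cannot be covered by fewer than $p^{d^2/300}$
faces. On the other hand, $O_d(p^{2d^2+2d})$ faces always suffice.

The lower bound applies to the topological $(p,q)$-theorem for $d$-Leray
complexes as well. Consequently, an exponent $o(d^2)$ for convex sets cannot be
derived from the collapsibility or the Leray property of their nerves alone.
\end{abstract}

\section{Introduction}

This paper determines the order of magnitude of the exponent in the
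$(p,d+1)$-theorem for $d$-collapsible complexes. Simplicial complexes are
finite, and the empty set counts as a face.

\subsection{Main results}

\heading{$d$-collapsible complexes.}
Suppose that a face $\beta$ of a complex has at most $d$ vertices and lies in
only one maximal face. Deleting all faces that contain $\beta$ is an
\emph{elementary $d$-collapse}. A complex is \emph{$d$-collapsible} if such
steps can delete all of its faces. By a theorem of Wegner~\cite{Weg75}, the
nerve of every finite family of convex sets in $\er^d$ has this property.

\heading{The covering problem.}
A complex $\KK$ has the \emph{$(p,q)$-property} if every set of $p$ vertices
contains a face with $q$ vertices. Let $\cov(\KK)$ be the least number of faces
that cover all vertices. For a nerve, this is the least number of points that
pierce all the sets. We define $C_d(p)$ as the supremum of $\cov(\KK)$ over all
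$d$-collapsible complexes with the $(p,d+1)$-property.

\begin{theorem}\label{ThmMain}\leavevmode
\begin{itemize}
\item[\emph{(i)}] For every $d\geq 1$ we have $C_d(p)=O_d(p^{2d^2+2d})$.
\item[\emph{(ii)}] For every $d\geq 900$ and all sufficiently large $p$ we have
$C_d(p)\geq p^{d^2/300}$.
\end{itemize}
\end{theorem}

Part (ii) is the main result. Part (i) is assembled from known tools, and it
shows that the exponent in (ii) has the right order. We have not optimized the
constants. The lower bound can also be stated in terms of good covers.

\begin{corollary}\label{CorCover}
Let $d\geq 900$ and let $p$ be sufficiently large. There is a finite family of
subcomplexes of a contractible complex of dimension at most $d$ such that all
nonempty intersections of members are contractible, every $p$ members include
$d+1$ with a common point, and at least $p^{d^2/300}$ points are needed to
pierce the family.
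\end{corollary}

\subsection{Motivation and background}

\heading{The $(p,q)$-theorem.}
The Hadwiger--Debrunner number $\HD_d(p,q)$ is the largest piercing number of a
finite family of convex sets in $\er^d$ whose nerve has the $(p,q)$-property.
Alon and Kleitman~\cite{AK92} showed that it is finite for $q\geq d+1$. In the
basic case $q=d+1$ their bound is $p^{d^2+d}$, up to logarithmic factors. The
proof first finds a probability measure that gives every set mass at least
$\varepsilon=p^{-O(d)}$, and then takes a weak $\varepsilon$-net of size
$\varepsilon^{-O(d)}$. The results of Keller, Smorodinsky and
Tardos~\cite{KST18} and of Rubin~\cite{Rub26} lower the exponent to $d(d-1/2)$
for $d\geq 4$. Much better bounds are believed to hold; see~\cite{KST18}.

\heading{Abstract versions.}
A complex is \emph{$d$-Leray} if its induced subcomplexes have no rational
homology in dimensions at least $d$. Every $d$-collapsible complex is
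$d$-Leray~\cite{Weg75}, and Alon, Kalai, Matou\v{s}ek and
Meshulam~\cite{AKMM02} extended the $(p,q)$-theorem to $d$-Leray complexes.
Tancer~\cite{Tan10} asked how well these two classes can stand in for nerves of
convex sets, and he proposed searching among $2$-collapsible complexes for
lower bounds in the planar $(4,3)$-problem. Theorem~\ref{ThmMain} describes what
this relaxation allows asymptotically. It allows examples on which the
Alon--Kleitman argument is optimal up to a constant factor in the exponent.

\heading{Earlier lower bounds.}
Keller and Smorodinsky~\cite{KS21} proved $\HD_2(p,q)\geq p^{1+\Omega(1/q)}$;
for recent improvements see~\cite{RN26,CGS26,Kel26}. Bhore, Browne and
Zheng~\cite{BBZ26} found lower bounds for weak $\varepsilon$-nets with exponent
$\sqrt{d/2}+O(1)$, and these carry over to $\HD_d(p,d+1)$.

To our knowledge, no earlier lower bound, for convex sets or for $d$-Leray
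complexes, has an exponent growing faster than linearly in $d$. The two usual
sources of examples cannot provide one. Families of bounded VC-dimension need
only $O(p^d\log p)$ points, by the $\varepsilon$-net theorem. A family of sets
of measure more than $d/p$ needs only $p^{O(d)}$ points. A quadratic exponent
requires a single example that is hard for both steps of the Alon--Kleitman
proof.

\heading{What remains open.}
Our complexes come from vector spaces over finite fields, and we do not claim
that they are nerves of convex sets in $\er^d$. We therefore obtain no new lower
bound on $\HD_d(p,d+1)$ itself. What follows for convex sets is that a
subquadratic exponent, if it holds, depends on geometry that collapsibility does
not record. We also do not treat $q>d+1$.

\heading{Technical issues.}
Section~\ref{SecUpper} contains the upper bound. The complexes are defined in
Section~\ref{SecComplex} and used in Section~\ref{SecLower}. The verification
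of their collapsibility is postponed to Section~\ref{SecTech}, and three
statements about finite vector spaces are proved in Section~\ref{SecGeom}. A
list of symbols precedes the references.

\section{The upper bound}\label{SecUpper}

In this section we prove Theorem~\ref{ThmMain}(i), following the scheme
of~\cite{AK92}.

We write $[\beta,\omega]=\{\sigma:\beta\subseteq\sigma\subseteq\omega\}$. A
\emph{$d$-partition} of a family $\cS$ of sets is a partition of $\cS$ into
intervals $[\beta_1,\omega_1],\dots,[\beta_k,\omega_k]$ such that
$|\beta_i|\leq d$ and every member of $\cS$ containing $\beta_i$ belongs to one
of the first $i$ intervals. A complex is $d$-collapsible exactly when it has a
$d$-partition; the $i$th interval is the set of faces deleted in the $i$th step.

\begin{lemma}\label{LemModel}
Let $\KK$ be $d$-collapsible. There is a polyhedron $X_\emptyset$ of dimension
at most $d$, triangulated so that each open simplex is labeled by a face of
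$\KK$, with the following property. For every $\sigma\in\KK$, the simplices
whose labels contain $\sigma$ form a contractible subcomplex $X_\sigma$.
\end{lemma}

\begin{proof}
We construct $X_\sigma$ by downward induction on $|\sigma|$. For a maximal face
it is a new point. Otherwise let $Y$ be the union of the complexes
$X_{\sigma\cup\{a\}}$ over the vertices $a$ of the link of $\sigma$. By the
nerve theorem, $Y$ is homotopy equivalent to this link. By
Lemma~\ref{LemPart}(iv) and simplicial approximation, there is a simplicial
homotopy equivalence from a complex of dimension at most $d-1$ to $Y$. Let
$X_\sigma$ be its simplicial mapping cone, and label the new simplices by
$\sigma$.
\end{proof}

The nerve of the sets $X_{\{a\}}$ is $\KK$. Thus Corollary~\ref{CorCover}
follows from Theorem~\ref{ThmMain}(ii).

Now let $\KK$ be $d$-collapsible with the $(p,d+1)$-property.

\heading{A fractional cover.}
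Take any probability distribution on the vertices, and let $\alpha$ be the
probability that $d+1$ independent samples lie in a common face. Every sequence
of $dp$ vertices has $d+1$ terms lying in a common face, since it has either
$d+1$ equal terms or $p$ distinct ones. Hence every sequence of $2dp$ vertices
has at least $dp$ such $(d+1)$-tuples of terms; otherwise we could delete one
term from each. Taking expectations gives $\alpha\geq dp/(2dp)^{d+1}$.

Fix a $d$-partition of $\KK$. If $d+1$ samples form a face, then some $d$ of
them form a face in the same interval, and the remaining sample belongs to the
top $\omega_i$ of that interval. Therefore some $\omega_i$ has probability at
least $\alpha/(d+1)$. By linear programming duality, there is a multiset $P$ of
faces such that every vertex $a$ belongs to a submultiset $P_a$ of at least
$\varepsilon|P|$ of them, where $\varepsilon=\Omega_d(p^{-d})$. By repeating
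its members we may make $P$ as large as we wish.

\heading{Rounding.}
Put $k=2d+1$. We use Gromov's overlap theorem~\cite{Gro10}: for every
continuous map from a simplex of dimension at least $k$ to $\er^k$, some point
lies in the images of at least a fraction $c_k>0$ of the $k$-faces. The greedy
argument below is that of~\cite{ABFK92}; its version for continuous maps appears
in~\cite{HH26}.

Embed $X_\emptyset$ in $\er^k$, and let $\Delta$ be the simplex with vertex set
$P$. Since the complexes $X_\sigma$ are contractible, we can define, skeleton by
skeleton, a map $f\colon\Delta\to X_\emptyset$ that sends the face on
$Q\subseteq P$ into $X_{\bigcap Q}$. The label at any point in the image of the
face on $P_a$ contains $a$.

As long as some vertex $a$ is uncovered, apply Gromov's theorem to the face on
$P_a$, and add the label of the resulting point to the cover. No earlier point
lies in the image of this face. Hence each step meets the images of a fraction
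$\Omega_d(\varepsilon^{k+1})$ of the $k$-faces of $\Delta$ for the first time.
There are $O_d(\varepsilon^{-2d-2})=O_d(p^{2d^2+2d})$ steps. \qed

\section{$d$-collapsible complexes with guesses}\label{SecComplex}

We first explain the idea. Assign vectors of $\F^{d+1}$ to the vertices, and
call a set a face if its vectors lie in a hyperplane. This complex is
$d$-collapsible, but a few hyperplanes cover it. To defeat every short list of
subspaces, we add for each list a vertex that refuses the subspaces on it. This
spoils the $(p,d+1)$-property, because $p$ vertices may refuse all hyperplanes
in which $d+1$ of them lie.

However, a vertex that refuses all these hyperplanes carries information about
the other vertices. We will see that it can often guess the vector of one member
of a $(d+1)$-tuple from the vectors of the others. We turn correct guesses into
faces. If each $d$-tuple makes only one guess, the new faces can be collapsed.

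Guessing fails when most of the $p$ vectors lie in a single hyperplane. For this
case the vectors have additional coordinates, which create a new
$(d+1)$-dimensional space inside each hyperplane. Finally, colors keep the
guesses from interfering with the additional coordinates.

\subsection{The complex $\KK$}

\heading{The data.}
Let $d\geq 2$, let $\F$ be a finite field, and let $D>d$. For a vector $x$, we
denote by $x|_t\in\F^t$ the vector of its first $t$ coordinates; the same
notation is used for subspaces. The last unit vector of $\F^t$ is $e_t$. We are
given:
\begin{itemize}
\item a finite set $T$ of \emph{types}, with a vector $x_\theta\in\F^D$ for each
$\theta\in T$;
\item a finite set $V$ of vertices, each $a\in V$ having a type $\theta(a)$; we
write $x_a=x_{\theta(a)}$;
\item for each $a\in V$ and $t<D$, a family of subspaces of $\F^t$, closed under
passing to larger subspaces, at which $a$ is called \emph{thin}; no vertex is
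thin at a subspace of $\F^D$;
\item for each $t<D$ and each $d$-dimensional subspace $H\subseteq\F^t$, a
coloring $c_H\colon T\to\{0,1,2\}$; a vertex has the color of its type;
\item for each $d$-element set $\beta\subseteq V$, a \emph{guess}
$\gamma(\beta)\in T$.
\end{itemize}
A \emph{circuit} is a family of $d+1$ vectors that spans a space of dimension
$d$ and in which every $d$ vectors are independent.

\heading{Reading a set of vertices.}
For $\sigma\subseteq V$ we put $\sigma_1=\sigma$ and, for $t=1,\dots,D$,
\begin{align*}
W_t(\sigma)&=\spn\{x_a|_t : a\in\sigma_t\},\\
\sigma_{t+1}&=\{a\in\sigma_t : a \hbox{ is thin at } W_t(\sigma)\},\\
W'_t(\sigma)&=\spn\{x_a|_t : a\in\sigma_{t+1}\}.
\end{align*}
We call $t$ a \emph{pivot} of $\sigma$ if $e_t\in W_t(\sigma)$. Since
$W'_t=W_{t+1}|_t$ for $t<D$, the number of pivots not exceeding $t$ equals
\begin{equation}\label{EqPivots}
\dim W'_t+\sum_{s\leq t}(\dim W_s-\dim W'_s).
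\end{equation}
We say that $\sigma$ \emph{stops at $t$} if $t$ is the least index for which
$H=W'_t(\sigma)$ has dimension $d$ and $c_H$ is not constant on $\sigma_{t+1}$.
Such an index, if it exists, is smaller than $D$, because
$\sigma_{D+1}=\emptyset$.

\heading{Admissible sets.}
Let $H\subseteq\F^t$ have dimension $d$. Let $\tau\subseteq V$ be a set on which
$c_H$ is not constant and whose vectors $x_a|_t$ span $H$. Let $\tau^\circ$ be
the set of its vertices of nonzero color. We call $\tau$ \emph{admissible} for
$H$ if the vertices of $\tau^\circ$ have distinct types and one of the following
holds.
\begin{itemize}
\item[(A1)] Exactly $d$ types occur in $\tau$.
\item[(A2)] Exactly $d+1$ types occur in $\tau$, and their vectors in $\F^t$
form a circuit. The set $\tau^\circ$ has $d$ vertices and uses both colors $1$
and $2$. All other vertices of $\tau$ have type $\gamma(\tau^\circ)$.
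\end{itemize}

\heading{The faces.}
A set $\sigma$ that does not stop belongs to $\KK$ if it has at most $d$ pivots.
A set $\sigma$ that stops at $t$ belongs to $\KK$ if it has at most $d$ pivots
not exceeding $t$ and $\sigma_{t+1}$ is admissible for $W'_t(\sigma)$. Note that
every set of vertices of a single type belongs to $\KK$.

\begin{proposition}\label{ProColl}
For every choice of the data, $\KK$ is a $d$-collapsible simplicial complex.
\end{proposition}

The proof is in Section~\ref{SecTech}.

\subsection{Faces coming from circuits}

A \emph{frame} at level $t<D$ is a $(d+1)$-dimensional subspace
$U\subseteq\F^t$ that contains $e_t$. Thus $\dim U|_s\leq d$ for $s<t$. A set
$A$ of vertices \emph{fits} $U$ if $x_a|_t\in U$ for all $a\in A$, and the
coloring $c_{U|_s}$ is constant on $A$ whenever $s<t$ and $\dim U|_s=d$.

Suppose that the vectors in $\F^t$ of $d+1$ types form a circuit spanning $H$.
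We call this circuit \emph{well colored} for one of its types $\theta$ if
$c_H(\theta)=0$ and the set of colors of the other $d$ types is $\{1,2\}$.

\begin{lemma}\label{LemFace}
Let $\sigma$ be a set of $d+1$ vertices that fits a frame $U$ at level $t$, and
suppose that its vectors in $\F^t$ form a circuit spanning $H$. Then
$\sigma\in\KK$ in each of the following cases.
\begin{itemize}
\item[\emph{(i)}] Some vertex of $\sigma$ is not thin at $H$.
\item[\emph{(ii)}] For some $b\in\sigma$, the circuit is well colored for
$\theta(b)$ and $\gamma(\sigma\setminus\{b\})=\theta(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\leq t$ we have $W_s(\sigma)\subseteq H|_s$. Exactly $d$ indices $s\leq t$
satisfy $e_s\in H|_s$, so $\sigma$ has at most $d$ pivots up to $t$. If $s<t$
and $\dim W'_s(\sigma)=d$, then $W'_s(\sigma)=U|_s$. Hence $\sigma$ does not
stop before $t$.

Suppose that $\sigma_{t+1}\neq\sigma$. Then the vectors of $\sigma_{t+1}$ are
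independent already in $\F^t$, so there is no pivot after $t$. If $\sigma$ stops
at some $s\geq t$, then $\sigma_{s+1}$ consists of $d$ vertices of distinct
types and satisfies (A1). So $\sigma\in\KK$, whether it stops or not.

Suppose that $\sigma_{t+1}=\sigma$. Then $W_t(\sigma)=W'_t(\sigma)=H$ and all
vertices of $\sigma$ are thin at $H$. We are therefore in case (ii), and
$\sigma$ stops at $t$ and satisfies (A2).
\end{proof}

\section{The lower bound}\label{SecLower}

Now we prove Theorem~\ref{ThmMain}(ii). We fix $d\geq 900$ and let $p$ tend to
infinity. All implicit constants depend only on $d$. We put
\[
n=\Big\lfloor\frac{d-128}{24}\Big\rfloor,\qquad D=d+n+2,\qquad
g=\lfloor\sqrt p\rfloor,
\]
and we let $\F$ be the field with $r$ elements, where $r$ is a prime with
$g^{d/5}\leq r\leq 2g^{d/5}$. We will choose the data so that $\KK$ has the
$(p,d+1)$-property and $\cov(\KK)>r^{n-1}$. This suffices, because
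\[
\frac{(n-1)d}{10}\geq\frac{(d-175)d}{240}>\frac{d^2}{300}.
\]

\subsection{Rich vectors and circuits}\label{SubTools}

In this subsection $U$ is a vector space of dimension $d+1$ over $\F$, and
$e\in U$ is a nonzero vector. For a frame at level $t$ we will take $e=e_t$.
Hyperplanes are linear. A subset of $U$ is \emph{sparse} if it has at most
$16^nr^{d+1-n}$ elements. A nonempty multiset $A$ in $U$ is \emph{spread} if
each hyperplane contains at most $|A|/(4d)$ of its members.

\heading{Rich vectors.}
Let $Z$ be a set of hyperplanes of $U$. A vector $u$ is \emph{$Z$-rich} if
$Z\neq\emptyset$ and, for every subspace $L$ of codimension less than $2n$, at
least $r^{-1/2}|Z|$ hyperplanes of $Z$ contain $u$ but do not contain $L$. If
$u$ is not $Z$-rich, we fix a subspace $L=L(Z,u)$ violating this condition
($L=U$ for empty $Z$), and we put
\[
Z/u=\{H\in Z : u\in H,\ L\not\subseteq H\}.
\]
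Thus $|Z/u|\leq r^{-1/2}|Z|$.

Given sets $Z_1,\dots,Z_{2n}$ of at most $\lceil\sqrt r\rceil$ hyperplanes each,
consider the intersections $H_1\cap\dots\cap H_{2n}$ with $H_i\in Z_i$ that have
codimension $2n$. We call their union a \emph{web}. A web has at most
$4^nr^{d+1-n}$ elements, and there are $r^{O(\sqrt r)}$ webs in $U$.

The following three statements are proved in Section~\ref{SecGeom}.

\begin{lemma}\label{LemWeb}
For every $Z$ there is a random web that contains each $Z$-rich vector with
probability at least $4^{-n}$. In particular, the set of $Z$-rich vectors is
sparse.
\end{lemma}

\begin{lemma}\label{LemEscape}
Let $A$ be spread, let $|Z|\leq r^{n+10}$, and let $I$ be an independent set of
at most $d-4n-21$ vectors. Then there are $u_1,\dots,u_k\in A$, independent
together with $I$, such that one of the following holds.
\begin{itemize}
\item[\emph{(a)}] $k=4n+21$, and no hyperplane of $Z$ contains all of
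$u_1,\dots,u_k$.
\item[\emph{(b)}] $0\leq k\leq 2n+20$, the set $Z'=Z/u_1/\cdots/u_k$ is defined,
and more than $|A|/4$ members of $A$ are $Z'$-rich.
\end{itemize}
\end{lemma}

\begin{proposition}\label{ProCircuits}
There is a family $\cX(U)$ of $r^{O(g)}$ sparse sets, depending only on $U$, $e$
and the parameters above, with the following property. Let $A$ be a spread
multiset with at most $|A|/4$ members in each set of $\cX(U)$. Let $J$ consist
of at most $4n+22$ members of $A$ that are independent together with $e$. Then
$A$ contains at least $r/2$ circuits that contain $J$ and span pairwise distinct
hyperplanes, none of which contains $e$.
\end{proposition}

\subsection{The choice of the data}

\heading{Vectors.}
Let $|T|=r^n$. A \emph{marking} is a family $\cM$ of at most $Dr^{n-1}$
subspaces, each lying in one of the spaces $\F^1,\dots,\F^D$. The \emph{weight}
of a type $\theta$ with respect to $\cM$ is
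\[
w_\cM(\theta)=\sum_{t=1}^D\ \sum_{\substack{W\in\cM,\ W\subseteq\F^t\\
x_\theta|_t\in W}} r^{t-\dim W}.
\]
We say that $\theta$ \emph{lies in} a set $X\subseteq\F^t$ if
$x_\theta|_t\in X$. When working in a frame at level $t$, we also use $\theta$
as a name for the vector $x_\theta|_t$.

\begin{lemma}\label{LemRandom}
The vectors $x_\theta$ can be chosen so that the following hold.
\begin{itemize}
\item[\emph{(i)}] In each frame at level $d+n+1$ there lie $O(\log r)$ types.
\item[\emph{(ii)}] For each frame $U$, in each set of $\cX(U)$ there lie
$O(g\log r)$ types.
\item[\emph{(iii)}] For each frame $U$ and each set $Z$ of its hyperplanes, the
number of $Z$-rich types lying in $U$ is $O(\sqrt r\log r)$.
\item[\emph{(iv)}] For each marking $\cM$ there is a type with
$w_\cM(\theta)\leq r^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. If $X\subseteq\F^t$ has density
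at most $16^nr^{-n}$, then the probability that at least $k$ types lie in $X$ is
at most $16^{nk}/k!$, which is below $2^{-k}$ for large $k$. This applies to the
$r^{O(1)}$ frames at level $d+n+1$, to the $r^{O(g)}$ sets in all the families
$\cX(U)$, and to the $r^{O(\sqrt r)}$ webs in all frames. By the union bound,
with probability tending to one we get (i), (ii), and the bound
$O(\sqrt r\log r)$ for the number of types in any web. By Lemma~\ref{LemWeb},
some web contains a fraction at least $4^{-n}$ of the $Z$-rich types, which
gives (iii).

For a fixed marking, the expected weight of a type is $|\cM|\leq Dr^{n-1}\leq
r^n/2$. By Markov's inequality and independence, (iv) fails for this marking
with probability at most $2^{-r^n}$. There are only $r^{O(r^{n-1})}$ markings.
\end{proof}

\heading{Vertices.}
For each marking $\cM$ we create one vertex $a_\cM$, whose type $\theta$
satisfies $w_\cM(\theta)\leq r^n$. For $t<D$, this vertex is thin at
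$W\subseteq\F^t$ if $\cM$ contains a subspace $W^*\subseteq\F^t$ with
$x_\theta|_t\in W^*\subseteq W$. We fix a linear order on the vertices.

Let $Z(a,U)$ be the set of hyperplanes of a frame $U$ at which $a$ is thin. A
subspace $W^*\subseteq\F^t$ lies in at most $r^{t-\dim W^*}$ hyperplanes of a
frame at level $t$. The bound on the weight therefore gives
\begin{equation}\label{EqThin}
|Z(a,U)|\leq r^n.
\end{equation}

\heading{Colors.}
A \emph{test} is a quadruple $(U,A,J,\theta)$ such that
\begin{itemize}
\item $U$ is a frame, say at level $t$;
\item $A$ is a set of types lying in $U$, spread in $U$, with
$p/(12d)^{n+1}\leq|A|\leq p$;
\item $J\subseteq A$ is independent together with $e_t$, $|J|\leq 4n+22$, and
$\theta\in J$.
\end{itemize}
There are $r^{O(p)}$ tests. Since $g\log r=o(p)$, Lemma~\ref{LemRandom}(ii)
shows that Proposition~\ref{ProCircuits} applies to every test. For each test we
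fix circuits provided by it, regarded as sets of types.

Choose all colors $c_H(\theta')$ independently and uniformly. Each circuit of a
test is well colored for $\theta$ with probability at least $3^{-d-1}$. These
events are independent, as the circuits span distinct hyperplanes. By Chernoff's
inequality, $\Omega(r)$ of them occur, except with probability
$\exp(-\Omega(r))$. Since $p\log r=o(r)$, we can fix the colorings so that every
test has a family $\cC(U,A,J,\theta)$ of $\Omega(r)$ such circuits that are well
colored for $\theta$.

\heading{Guesses.}
For a vertex $a$ and a set $Q$ of $d-1$ types, we define a set $\List(a,Q)$ of
types. Consider every $t<D$ for which $e_t$ and the vectors in $\F^t$ of
$\theta(a)$ and $Q$ span a frame $U$. Consider every sequence $u_1,\dots,u_k$ of
distinct members of $Q$, possibly empty, for which
$Z'=Z(a,U)/u_1/\cdots/u_k$ is defined. Put all $Z'$-rich types lying in $U$ on
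the list. By Lemma~\ref{LemRandom}(iii),
\[
|\List(a,Q)|=O(\sqrt r\log r).
\]

Call a test $(U,A,J,\theta)$ \emph{relevant} to $a$ if
$\theta(a)\in J\setminus\{\theta\}$ and
$\theta\in\List(a,C\setminus\{\theta(a),\theta\})$ for every
$C\in\cC(U,A,J,\theta)$.

\begin{lemma}\label{LemGuess}
For each vertex $a$ there is a map $\gamma_a$ from $(d-1)$-element sets of types
to types such that every test $(U,A,J,\theta)$ relevant to $a$ has a circuit
$C\in\cC(U,A,J,\theta)$ with
$\gamma_a(C\setminus\{\theta(a),\theta\})=\theta$.
\end{lemma}

\begin{proof}
Choose the values $\gamma_a(Q)$ independently and uniformly from $\List(a,Q)$,
and arbitrarily if the list is empty. Distinct circuits of a test give distinct
sets $Q$. Hence a relevant test has no circuit as required with probability at
most $\exp(-\Omega(\sqrt r/\log r))$. The union bound over $r^{O(p)}$ tests
applies, because $\sqrt r\geq g^{90}$.
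\end{proof}

For a set $\beta$ of $d$ vertices of distinct types, we put
$\gamma(\beta)=\gamma_a(Q)$, where $a$ is the first vertex of $\beta$ and $Q$ is
the set of types of the others. The remaining guesses are arbitrary. This
completes the definition of $\KK$.

\subsection{The properties of the complex}

\heading{No small cover.}
Take at most $r^{n-1}$ faces of $\KK$. Let $\cM$ consist of the spaces
$W_1(\sigma),\dots,W_D(\sigma)$ for all these faces $\sigma$, and let
$a=a_\cM$.

Suppose that $a$ belongs to one of the faces $\sigma$. If $a\in\sigma_t$ and
$t<D$, then $x_a|_t\in W_t(\sigma)\in\cM$, so $a$ is thin at $W_t(\sigma)$ and
$a\in\sigma_{t+1}$. Consequently $x_a\in W_D(\sigma)$. This space has dimension
at most $d+1$. Indeed, if $\sigma$ does not stop, this follows
from~\eqref{EqPivots}, and otherwise at most $d+1$ types occur in $\sigma_D$.
Thus $w_\cM(\theta(a))\geq r^{D-d-1}=r^{n+1}$, contrary to the choice of $a$.
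Hence $\cov(\KK)>r^{n-1}$.

\heading{The $(p,d+1)$-property.}
Consider $p$ vertices. If $d+1$ of them have the same type, they form a face.
Otherwise we keep at least $p/d$ of them with distinct types. From now on we
identify these vertices with their types.

First we find a frame in which many of them are spread. Start with
$U=\F^{d+1}$, and let $A$ be the largest color class of the kept vertices under
$c_{\F^d}$. Then $A$ fits $U$. Suppose that $A$ fits a frame $U$ at level
$t\leq d+n$ and that more than $|A|/(4d)$ of its members lie in a hyperplane $H$
of $U$. Replace $A$ by the largest color class of these members under $c_H$, and
replace $U$ by $H\times\F\subseteq\F^{t+1}$. The new set fits the new frame,
because $H|_s=U|_s$ whenever $s<t$ and $\dim H|_s=d$.

Each step divides $|A|$ by at most $12d$. By Lemma~\ref{LemRandom}(i), the
process cannot make $n$ steps. It ends with a set $A$ of at least
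$p/(12d)^{n+1}$ vertices that fits a frame $U$, at some level $t$, and is spread
in it.

Let $a$ be the first vertex of $A$ whose vector in $\F^t$ is not a multiple of
$e_t$. By~\eqref{EqThin}, we may apply Lemma~\ref{LemEscape} with $Z=Z(a,U)$ and
$I=\{e_t,x_a|_t\}$.

In case (a), Proposition~\ref{ProCircuits} gives a circuit in $A$ containing
$a,u_1,\dots,u_k$. Its hyperplane does not belong to $Z(a,U)$, so the circuit is
a face by Lemma~\ref{LemFace}(i).

In case (b), since $A$ is spread, we can choose a $Z'$-rich vertex $b\in A$
outside the span of $I,u_1,\dots,u_k$. Put $J=\{a,u_1,\dots,u_k,b\}$. For every
$C\in\cC(U,A,J,b)$, the set $C\setminus\{b\}$ spans $U$ together with $e_t$, and
it contains $u_1,\dots,u_k$. Hence $b\in\List(a,C\setminus\{a,b\})$, and the
test $(U,A,J,b)$ is relevant to $a$. Let $C$ be the circuit given by
Lemma~\ref{LemGuess}. None of its vectors is a multiple of $e_t$, so $a$ is its
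first vertex. Therefore $\gamma(C\setminus\{b\})=\theta(b)$, and $C$ is a face
by Lemma~\ref{LemFace}(ii).

Together with Proposition~\ref{ProColl}, this proves
Theorem~\ref{ThmMain}(ii). \qed

\section{Technical properties of $d$-partitions}\label{SecTech}

\subsection{Building $d$-partitions}

Part (i) of the next lemma is the standard lexicographic shelling of a matroid;
see~\cite{Bjo92}.

\begin{lemma}\label{LemPart}\leavevmode
\begin{itemize}
\item[\emph{(i)}] The family of spanning sets of a matroid of rank at most $d$
has a $d$-partition.
\item[\emph{(ii)}] Let $\cS_1,\dots,\cS_k$ have $d$-partitions, and suppose that
for $i<j$ no member of $\cS_i$ is contained in a member of $\cS_j$. Then their
union has a $d$-partition.
\item[\emph{(iii)}] If $\cS$ has a $d$-partition and $E$ is disjoint from all
its members, then $\{\tau\cup\eta:\tau\in\cS,\ \eta\subseteq E\}$ has a
$d$-partition.
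\item[\emph{(iv)}] Every link in a $d$-collapsible complex is homotopy
equivalent to a complex of dimension at most $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Order the ground set, and group the spanning sets by their
lexicographically first basis. The group of a basis $\beta$ is the interval
whose top consists of $\beta$ and all elements spanned by the members of $\beta$
preceding them. List the groups in the lexicographic order of the bases.

(ii) Concatenate the partitions. (iii) Add $E$ to the top of each interval.

(iv) The intervals $[\beta_i\setminus\sigma,\omega_i\setminus\sigma]$ with
$\sigma\subseteq\omega_i$ form a $d$-partition of the link of $\sigma$. An
elementary $d$-collapse either preserves the homotopy type, or deletes a single
simplex of dimension at most $d-1$, or deletes a complex that is a full simplex.
Reversing the steps proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{ProColl}}

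\heading{Subsets of faces.}
Let $\eta\subseteq\sigma\in\KK$. Since thinness passes to larger subspaces,
induction gives $\eta_t\subseteq\sigma_t$ and $W_t(\eta)\subseteq W_t(\sigma)$
for all $t$. In particular, each pivot of $\eta$ is a pivot of $\sigma$.

Suppose that $\sigma$ has not stopped at any index up to $s$. Then $\eta$ does
not stop at $s$. Otherwise, as $\dim W'_s(\sigma)\leq d$ by~\eqref{EqPivots}, we
would have $W'_s(\eta)=W'_s(\sigma)$, and the coloring of this space would not
be constant on $\sigma_{s+1}$. So if $\sigma$ does not stop, neither does
$\eta$, and $\eta\in\KK$.

Now let $\sigma$ stop at $t$, with $H=W'_t(\sigma)$. If fewer than $d$ types
occur in $\eta_{t+1}$, then their vectors in $\F^t$ are independent. In this
case $\eta$ has no pivot after $t$ and never stops, so $\eta\in\KK$. If at least
$d$ types occur in $\eta_{t+1}$, then (A1) or (A2) for $\sigma_{t+1}$ shows that
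they span $H$ and do not all have the same color. Hence $\eta$ stops at $t$. The
set $\eta_{t+1}$ satisfies (A1) if it has $d$ types. If it has $d+1$ types, it
contains $(\sigma_{t+1})^\circ$ and satisfies (A2). Thus $\KK$ is a simplicial
complex.

\heading{Records.}
For $\sigma\in\KK$, let $\ell$ be the index at which $\sigma$ stops, and let
$\ell=D$ if it does not stop. The \emph{record} of $\sigma$ consists of $\ell$,
the spaces $W_1,\dots,W_\ell$, and, for each $s<\ell$ with $\dim W'_s=d$, the
common color $\kappa_s$ of $\sigma_{s+1}$ under $c_{W'_s}$. Recall that
$W'_s=W_{s+1}|_s$.

We group the faces by their records. If $\ell<D$, then~\eqref{EqPivots} forces
$W_s=W'_s$ for all $s\leq\ell$, and so $W_s=H|_s$, where $H=W_\ell$ has
dimension $d$. By the discussion above, a subset of such a face has the same
record or does not stop. A subset of a face with $\ell=D$ also has $\ell=D$, and
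it has the same record or a smaller value of $\sum_s\dim W_s$.

List the groups with $\ell<D$ first, and then the other groups by decreasing
$\sum_s\dim W_s$. By Lemma~\ref{LemPart}(ii), it remains to find a $d$-partition
of each group.

Fix the record of some face. For a vertex $a$, let $s(a)$ be the least
$s\leq\ell$ such that $a$ is not thin at $W_s$, and let $s(a)=\ell+1$ if there is
no such $s$. Let $\Gamma$ be the set of vertices $a$ such that
\begin{itemize}
\item $x_a|_s\in W_s$ for all $s\leq\min(s(a),\ell)$, and
\item $a$ has color $\kappa_s$ under $c_{W'_s}$ for all $s<s(a)$ for which
$\kappa_s$ is defined.
\end{itemize}
Every face $\sigma$ of the group is a subset of $\Gamma$ and satisfies
\begin{equation}\label{EqSpan}
\spn\{x_a|_s : a\in\sigma,\ s(a)\geq s\}=W_s\qquad\hbox{for all } s\leq\ell.
\end{equation}
Conversely, let $\sigma\subseteq\Gamma$ satisfy~\eqref{EqSpan}. Induction on $s$
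shows that $W_s(\sigma)=W_s$ and $\sigma_{s+1}=\{a\in\sigma:s(a)>s\}$ for
$s\leq\ell$. In particular, $\sigma$ does not stop before $\ell$, and it has the
prescribed colors $\kappa_s$.

\heading{Groups with $\ell=D$.}
Here $s(a)\leq D$ for all $a$, and $W'_D=0$. By downward induction on $s$,
condition~\eqref{EqSpan} says exactly that, for every $s$, the vertices
$a\in\sigma$ with $s(a)=s$ span the quotient $W_s/W'_s$. So the group is the
family of spanning sets of a direct sum of linear matroids on $\Gamma$.
By~\eqref{EqPivots}, the rank of this matroid is the number of pivots, which is
at most $d$. Lemma~\ref{LemPart}(i) applies.

\heading{Groups with $\ell<D$.}
Put $Y=\{a\in\Gamma:s(a)=\ell+1\}$ and $E=\Gamma\setminus Y$. A subset of $Y$
that spans $H$ satisfies~\eqref{EqSpan} by itself. The group therefore consists
of all sets $\tau\cup\eta$, where $\tau\subseteq Y$ is admissible for $H$ and
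$\eta\subseteq E$. By Lemma~\ref{LemPart}(iii), it suffices to partition the
admissible subsets of $Y$.

We begin with those having $|\tau^\circ|=d$, and we group them by
$\beta=\tau^\circ$. The set $\beta$ is itself admissible. Its admissible
supersets in $Y$ form an interval: either there is only $\beta$, or any vertices
of $Y$ of type $\gamma(\beta)$ may be added. We list these intervals first, in
any order. They contain all sets satisfying (A2).

The remaining sets satisfy (A1). Group them by $\tau^\circ$ and by the set of
their types of color $0$. There are no inclusions between members of different
groups. A member of a given group consists of $\tau^\circ$ and, for each of
these $d-|\tau^\circ|$ types, a nonempty set of vertices of $Y$ of that type.
These are the spanning sets of a partition matroid of rank $d$. Parts (i) and
(ii) of Lemma~\ref{LemPart} finish the proof. \qed

\section{Circuits in spread sets}\label{SecGeom}

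It remains to prove the statements of Subsection~\ref{SubTools}. We keep its
notation.

\begin{proof}[Proof of Lemma~\ref{LemWeb}]
We may assume that $Z\neq\emptyset$. Form each $Z_i$ from
$\lceil\sqrt r\rceil$ independent uniform samples from $Z$. Let $u$ be $Z$-rich.
Suppose that $j<2n$ and that we have found hyperplanes $H_i\in Z_i$, $i\leq j$,
whose intersection $L$ contains $u$ and has codimension $j$. With probability at
least $1-(1-r^{-1/2})^{\sqrt r}\geq 1/2$, some member of $Z_{j+1}$ contains $u$
but not $L$. Hence $u$ lies in the web with probability at least $4^{-n}$.
Comparing with the size of a web, we see that at most $16^nr^{d+1-n}$ vectors
are $Z$-rich.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemEscape}]
We choose the vectors one by one, always outside the span of $I$ and the
previous vectors. This span is a proper subspace, so it contains at most
$|A|/(4d)$ members of $A$.

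In each of the first $2n+21$ steps, let $Z'=Z/u_1/\cdots/u_{i-1}$. If more than
$|A|/4$ members of $A$ are $Z'$-rich, we have (b). Otherwise we choose $u_i$
that is not $Z'$-rich, and we put $L_i=L(Z',u_i)$. After these steps the current
set of hyperplanes has size at most $r^{n+10-(2n+21)/2}<1$. Thus every
hyperplane of $Z$ through all the chosen vectors contains one of the subspaces
$L_i$.

We make $2n$ more steps. In each of them, consider those of the subspaces
$L_i+\spn\{u_1,u_2,\dots\}$ that are still proper. There are fewer than $d$ of
them, so we can choose the next vector outside all of them. The codimension of
each $L_i$ is less than $2n$, so in the end none of these subspaces is proper.
This gives (a).
\end{proof}

The last proof follows the fingerprint idea of Kleitman and
Winston~\cite{KW82}, which also underlies the container
method~\cite{BMS15,ST15}. If the circuits do not exist, then a few members of
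$A$ determine a sparse set that contains much of $A$. Containers were brought to
the $(p,q)$-problem in~\cite{KS21}, following Balogh and Solymosi~\cite{BS18}.

\begin{proof}[Proof of Proposition~\ref{ProCircuits}]
The argument selects a sequence of $O(g)$ members of $A$, starting with $J$.
Along the way it defines several sparse sets. Each of them is determined, by a
fixed rule, by the vectors selected so far and by $O(1)$ integers of size
$O(g)$ that describe the stage of the argument. It does not otherwise depend on
$A$. We let $\cX(U)$ consist of all sparse sets that these rules produce from
arbitrary sequences of vectors of $U$ of the same lengths. Then
$|\cX(U)|=r^{O(g)}$, and each sparse set below contains at most $|A|/4$ members
of $A$.

\heading{A set in nearly general position.}
We select a set $G$ of $g$ members of $A$, each lying outside the union of all
subspaces spanned by at most $d-n-4$ previous members of $G$. There are at most
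$g^d\leq r^5$ such subspaces, and each has codimension at least $n+5$. Their
union is sparse, so the selection is possible.

Every $d-n-3$ members of $G$ are independent, and they span a subspace of
codimension $n+4$. Hence the set $Z_G$ of hyperplanes containing at least $d$
members of $G$ has size at most $g^dr^{n+4}\leq r^{n+9}$.

\heading{One round.}
Suppose that $X\subseteq U$ contains all members of $A$ and that
$|X|>r^{d+1-n}$. Initially $X=U$. We will either find the required circuits or
replace $X$ by a subset of size $O(|X|/r)$ that still contains $A$.

Let $\mu$ be the uniform measure on $X$. Fix a nontrivial additive character
$\psi$ of $\F$, and for a linear form $\xi$ on $U$ let $\widehat\mu(\xi)$ be the
mean of $\psi(\xi(x))$ over $x\in X$. By Parseval's identity,
$\sum_\xi|\widehat\mu(\xi)|^2=|U|/|X|<r^n$. Let $Z$ consist of $Z_G$ and the
kernels of all $\xi\neq 0$ with $|\widehat\mu(\xi)|>r^{-3}$. Then
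$|Z|\leq r^{n+9}+r^{n+6}\leq r^{n+10}$.

Apply Lemma~\ref{LemEscape} to $Z$ twice, first with $I=J\cup\{e\}$ and then
with $I$ enlarged by the vectors obtained. Case (b) cannot occur, since the sets
of rich vectors are sparse and are determined by the selected vectors. We get
disjoint sets $J_1,J_2\subseteq A$ of size $4n+21$ such that
$J,J_1,J_2,e$ are jointly independent and no hyperplane of $Z$ contains $J_1$ or
$J_2$.

Let $L$ be a subspace of codimension $j$ that contains $J_1$ or $J_2$. Then
$\mu(L)=r^{-j}\sum_\xi\widehat\mu(\xi)$, where the sum runs over the $r^j$ forms
vanishing on $L$. No nonzero form among them has its kernel in $Z$. Therefore
\begin{equation}\label{EqUniform}
|\mu(L)-r^{-j}|\leq r^{-3}.
\end{equation}

The set $J\cup J_1\cup J_2$ has at most $12n+64\leq d/2$ members. Extend it to a
set of $d$ vectors that are independent together with $e$, by adding
$d'\geq d/2$ members of $G$ one by one. A proper subspace containing $J_1$
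contains fewer than $d$ members of $G$. Thus there are at least $(g-d)^{d'}$
such extensions, and at most $d^{d'}$ of them span the same hyperplane. As
$r^2\leq 4g^{2d/5}$, we can pick, by a fixed rule, extensions
$B_1,\dots,B_{r^2}$ that span distinct hyperplanes $H_1,\dots,H_{r^2}$. None of
them contains $e$.

Let $x$ be distributed according to $\mu$, and let $N(x)$ count the indices $i$
with $x\in H_i$. Applying~\eqref{EqUniform} to $H_i$ and to $H_i\cap H_j$, we
find that $N$ has mean $r+O(1/r)$ and variance
\[
r^2\cdot O(r^{-1})+r^4\cdot O(r^{-3})=O(r).
\]
Let $N'(x)$ count the indices $i$ such that
$x\in\spn(B_i\setminus\{b\})$ for some $b\in B_i$. Each of these spans has
codimension $2$ and contains $J_1$ or $J_2$. So~\eqref{EqUniform} shows that
$N'$ has mean at most $2d$. By the inequalities of Chebyshev and Markov, the set
\[
X'=\{x\in X : N(x)<3r/4 \hbox{ or } N'(x)>r/4\}
\]
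has $O(|X|/r)$ elements.

If a member $x$ of $A$ lies outside $X'$, then $B_i\cup\{x\}$ is a circuit for
at least $r/2$ indices $i$, and we are done. Otherwise we replace $X$ by $X'$.

\heading{Termination.}
Each round selects $O(1)$ vectors, and $X'$ is determined by $X$ and the
selected vectors. If the circuits are never found, then after at most $n+1$
rounds we have $|X|\leq r^{d+1-n}$. This set is sparse and contains all of $A$,
which is a contradiction.
\end{proof}

\section*{List of symbols}

\begin{tabular}{ll}
$\cov(\KK)$ & the least number of faces covering the vertices\\
$T$, $x_\theta$ & the set of types, and the vector of a type\\
$x|_t$, $e_t$ & truncation to $\F^t$, and the last unit vector of $\F^t$\\
$\sigma_t$, $W_t$, $W'_t$ & the sets and spaces obtained by reading $\sigma$\\
$c_H$, $\gamma$ & the colorings and the guesses\\
$\tau^\circ$ & the vertices of $\tau$ of nonzero color\\
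$\cM$, $w_\cM$, $a_\cM$ & a marking, its weight function, and its vertex\\
$Z(a,U)$ & the hyperplanes of a frame $U$ at which $a$ is thin\\
$Z/u$ & the hyperplanes of $Z$ through $u$ not containing $L(Z,u)$\\
$\cX(U)$ & the family of sparse sets from Proposition~\ref{ProCircuits}
\end{tabular}

\begin{thebibliography}{AKMM02}

\bibitem[ABFK92]{ABFK92}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman.
Point selections and weak $\varepsilon$-nets for convex hulls.
{\em Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem[AK92]{AK92}
N.~Alon and D.~J. Kleitman.
Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem.
{\em Adv. Math.}, 96:103--112, 1992.

\bibitem[AKMM02]{AKMM02}
N.~Alon, G.~Kalai, J.~Matou\v{s}ek, and R.~Meshulam.
Transversal numbers for hypergraphs arising in geometry.
{\em Adv. in Appl. Math.}, 29:79--101, 2002.

\bibitem[BBZ26]{BBZ26}
S.~Bhore, R.~Browne, and D.~W. Zheng.
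Strong lower bounds for weak epsilon-nets. arXiv:2610.40982, 2026.

\bibitem[Bj\"o92]{Bjo92}
A.~Bj\"orner.
The homology and shellability of matroids and geometric lattices.
In {\em Matroid Applications}, pages 226--283. Cambridge University Press, 1992.

\bibitem[BMS15]{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
{\em J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem[BS18]{BS18}
J.~Balogh and J.~Solymosi.
On the number of points in general position in the plane.
{\em Discrete Anal.}, Paper No.~16, 2018.

\bibitem[CGS26]{CGS26}
W.~Chen, G.~Ge, and Y.~Shu.
Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond.
arXiv:2611.19281, 2026.

\bibitem[Gro10]{Gro10}
M.~Gromov.
Singularities, expanders and topology of maps. Part 2: From combinatorics to
topology via algebraic isoperimetry.
{\em Geom. Funct. Anal.}, 20:416--526, 2010.

\bibitem[HH26]{HH26}
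A.~F. Holmsen and A.~Hubard.
Overlap-Helly theorems. arXiv:2609.10023, 2026.

\bibitem[Kel26]{Kel26}
C.~Keller.
Improved lower bound on the Hadwiger--Debrunner numbers.
arXiv:2611.29166, 2026.

\bibitem[KS21]{KS21}
C.~Keller and S.~Smorodinsky.
A new lower bound on Hadwiger--Debrunner numbers in the plane.
{\em Israel J. Math.}, 244:649--680, 2021.

\bibitem[KST18]{KST18}
C.~Keller, S.~Smorodinsky, and G.~Tardos.
Improved bounds on the Hadwiger--Debrunner numbers.
{\em Israel J. Math.}, 225:925--945, 2018.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without $4$-cycles.
{\em Discrete Math.}, 41:167--172, 1982.

\bibitem[RN26]{RN26}
O.~Roche-Newton.
A general-position problem for planar line arrangements.
arXiv:2607.25742, 2026.

\bibitem[Rub26]{Rub26}
N.~Rubin.
Stronger bounds for weak epsilon-nets in higher dimensions.
{\em Discrete Comput. Geom.}, 2026. arXiv:2104.12654.

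\bibitem[ST15]{ST15}
D.~Saxton and A.~Thomason.
Hypergraph containers.
{\em Invent. Math.}, 201:925--992, 2015.

\bibitem[Tan10]{Tan10}
M.~Tancer.
$d$-collapsibility is NP-complete for $d\geq 4$.
{\em Chicago J. Theoret. Comput. Sci.}, 2010. arXiv:0808.1991.

\bibitem[Weg75]{Weg75}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets.
{\em Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}

\end{document}
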